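# The minimax separation rate for variable clustering based on maxima of a weakly dependent random process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an Asymptotic Independent block (AI-block) model, the components of a stationary process form clusters whose maxima are independent in the limit. Boulin, Di Bernardino, Laloë and Toulemonde recover the clusters from $k$ block maxima in dimension $d$ when the extremal correlations inside clusters exceed the bias plus a multiple of $\sqrt{\ln(d)/k}$. They ask whether this order is optimal. We determine the minimax separation under their hypotheses, up to constants, for every sample size, dimension, block length and bias. Their order is optimal for short blocks and can be improved polynomially for long ones. Our procedure extrapolates from short blocks to long ones and does not need all pairs in a cluster to be dependent. We also find the minimax exponent when the bias decays as a power of the block length.

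**Keywords:** Asymptotic independence, Extreme value theory, Minimax rates, Mixing processes, Variable clustering.

## 1 Introduction

**Motivation.** Grouping variables by the dependence of their extremes reduces a high-dimensional risk problem to smaller ones. Boulin et al. (2025), henceforth BDLT, introduced AI-block models for this purpose. They split $n$ observations into $k=\lfloor n/m\rfloor$ blocks of length $m$ and assume $\varphi(\ell)\le\lambda\ell^{-\zeta}$ with $\zeta>1$. Their Condition $\mathcal B$ requires any two variables of a cluster to be asymptotically dependent. Their Theorem 2 shows that the algorithm ECO finds the clusters once all extremal correlations within clusters exceed a multiple of
$$d_m+\sqrt{\ln(d)/k},\tag{1}$$
where $d_m$ is the bias at block length $m$. They leave open the smallest separation $\eta^*$ at which recovery is possible.

For clustering based on covariances, Bunea et al. (2020) obtained the minimax separation. For extremes, Engelke and Volgushev (2022) and Bücher et al. (2026) give high-dimensional error bounds for independent observations, again on the square-root scale in the effective sample size. We know of no improvement of (1) and of no lower bound for this problem.

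Our first contribution is the answer to the question of BDLT. Under their mixing assumption and $d_m\le\delta$,
$$\eta^*\asymp 1\wedge\left[\delta+\frac{\ln d}{k}+\min\left\{\sqrt{\frac{\ln d}{k}},\ \Big(\frac{\ln d}{n}\Big)^{\frac{\zeta}{2\zeta+1}}\right\}\right],$$
with or without Condition $\mathcal B$ (Theorem 1). The second is the minimax rate when $d_m\le Lm^{-\rho}$ for all $m$ (Theorem 2). It is exact for $\rho\le\zeta$, and exact up to a logarithmic factor for $\rho>\zeta$.

Several ingredients have precedents.

- Joint exceedance counts have small variance under asymptotic independence (Draisma et al., 2004).
- Haiman (1999) approximated the law of a long maximum from two short ones for 1-dependent sequences; see also O'Brien (1987) and Amărioarei (2012). Lemma 3 is a version for polynomial $\varphi$-mixing.
- Lemma 1 is related to the Hoeffding inequality in Rio (2017) and to the Bernstein inequality of Samson (2000), which needs $\sum\sqrt{\varphi(\ell)}<\infty$.
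- Averaging over block lengths was proposed by Zou et al. (2021). The logarithm it gains here reflects the infinite Fisher information at independence found by Tawn (1988).
- Clustering by connected components is standard (Tan et al., 2015).

**Notations.** We write $x\lesssim y$ or $x=O(y)$ if $|x|\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Constants $c,C>0$ may change from line to line. They depend only on $\lambda,\zeta$, and on $\gamma,\rho,L$ where these appear. We put $\varepsilon_0=\ln(d)/n$, with $d\ge2$.

**Structure of the paper.** Section 2 sets up the model. Section 3 presents the procedure and the theorems. Section 4 describes the processes behind the lower bounds. Proofs are in the Appendix.

## 2 A model for variable clustering

### 2.1 Background setting

Let $(\mathbf Z_t,t\in\mathbb Z)$ be a strictly stationary process in $\mathbb R^d$ with continuous margins. We observe $\mathbf Z_1,\dots,\mathbf Z_n$. Throughout,
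$$\varphi(\ell)\le\lambda\ell^{-\zeta},\qquad \ell\ge1,\quad\lambda>0,\quad\zeta>1.\tag{2}$$
Here $\varphi(\ell)$ is the essential supremum of the total variation distance between the law of $(\mathbf Z_t)_{t\ge\ell}$ and its conditional law given $(\mathbf Z_t)_{t\le0}$.

Let $C_m$ be the copula of the componentwise maximum of $m$ consecutive observations. In an AI-block model, $C_m$ converges to an extreme value copula $C_\infty$. The target $\bar O$ is the finest partition of $\{1,\dots,d\}$ over which $C_\infty$ factorizes (BDLT, Theorem 1).

For $a\ne b$ and $m\le\infty$, set
$$D_m(a,b)=\int_0^1\{C_m^{(a,b)}(u,u)-u^2\}\,du,\qquad \chi_m(a,b)=\frac{9D_m(a,b)}{1+3D_m(a,b)}.$$
The madogram equals $1/6-D_m$. Hence $\chi_m$ is the pre-asymptotic extremal correlation of BDLT, and $\chi=\chi_\infty$ is the extremal correlation. Since $-1/12\le D_m\le1/6$, the numbers $D_m$ and $\chi_m$ have the same sign and
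$$6|D_m|\le|\chi_m|\le12|D_m|.\tag{3}$$
The bias is $d_m=\max_{a\ne b}|\chi_m(a,b)-\chi(a,b)|$.

### 2.2 Separation of clusters

Two subvectors of a max-stable vector are independent if and only if all extremal correlations between them vanish (BDLT, Section 3.2). So the clusters are the connected components of the graph $\{\chi>0\}$. Define the Bottleneck Extremal COrrelation
$$\mathrm{BECO}=\min_g\ \min_{\emptyset\ne B\subsetneq\bar O_g}\ \max_{a\in B,\ b\in\bar O_g\setminus B}\chi(a,b),\qquad\min\emptyset=+\infty.$$
It is always positive. It is at least the quantity MECO of BDLT, the minimum of $\chi(a,b)$ over pairs within clusters, which vanishes when Condition $\mathcal B$ fails.

We consider two classes of AI-block models satisfying (2):

- $\mathcal P(m,\delta)$, defined by $d_m\le\delta$ for one given $m$. This is the setting of Theorem 2 of BDLT, without Condition $\mathcal B$.
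- $\mathcal Q(\rho,L)$, defined by $d_m\le Lm^{-\rho}$ for all $m\ge1$.

The minimax separation $\eta^*$ of a class is the infimum of the $\eta$ for which some estimator satisfies $\mathbb P\{\hat O\ne\bar O\}<1/5$ on all members with $\mathrm{BECO}>\eta$.

## 3 Optimal estimation of minimally separated clusters

### 3.1 A tail coefficient computed from short blocks

Fix a pair $(a,b)$, integers $m,r$, a number $\varepsilon>0$ and a large constant $A=A(\lambda,\zeta)$. Put
$$\sigma=\sqrt{m\varepsilon},\qquad u_0=A\max(\sigma,r/m),\qquad g=\frac{m-r}{2r}.$$

The first half of the sample provides thresholds. From its block maxima of length $m$, compute the empirical $u$-quantiles $\hat x(u),\hat y(u)$ of the two components. Let $\hat G(u)$ be the fraction of these blocks in which neither quantile is exceeded.

The second half provides counts. Take $N=\lfloor n/(8r)\rfloor$ consecutive periods of length $4r$. For $j\in\{r,3r\}$, the $j$-window of a period consists of the $j$ observations that follow its first $r$. Let $\hat p_j(u)$ be the fraction of $j$-windows in which component $a$ exceeds $\hat x(u)$, and $\hat q_j(u)$ the fraction in which $b$ exceeds $\hat y(u)$. Let $\hat J_j(u)$ be the fraction in which both happen, not necessarily at the same time.

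With all arguments truncated at $1/4$, set
$$\Lambda(p,q,J)=\ln\frac{1-p-q+J}{(1-p)(1-q)},\qquad \hat\ell=(1-g)\Lambda(\hat p_r,\hat q_r,\hat J_r)+g\,\Lambda(\hat p_{3r},\hat q_{3r},\hat J_{3r}).$$
When $u_0<1$, the estimator is
$$\hat D_m=\int_0^{u_0}\hat G(u)\,du+\int_{u_0}^1\min\{6,u^2e^{\hat\ell(u)}\}\,du-\frac13.\tag{4}$$
If $\sigma\ge1/A$, put $\hat D_m=0$. If $\sigma<1/A$ and $m\le Ar$, put $\hat D_m=\int_0^1\hat G-1/3$.

**Proposition 1.** *Let $t\ge1$, let $\mathcal M=\{m_1,2m_1,\dots,2^{S-1}m_1\}$ have largest element $M$, and let $\varepsilon=(t+\ln S)/n$. Assume (2), $r^{2\zeta+1}\varepsilon\ge1$, $m_1>Ar$ and $M\varepsilon<A^{-2}$. For each pair, with probability at least $1-Ce^{-t}$,*
$$\Big|\frac1S\sum_{m\in\mathcal M}(\hat D_m-D_m)\Big|\lesssim r^{-\zeta}+M\varepsilon+\sqrt{M\varepsilon D^*}+\sqrt{\frac{rt}{nS}},\qquad D^*=\max_{m\in\mathcal M}(D_m)_+.$$

The fluctuation $\sqrt{M\varepsilon}$ of the madogram is thus damped by $\sqrt{D^*}$, which is small precisely for the pairs that are hard to classify.

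### 3.2 Inference in AI-block models

**Algorithm (BECO).** Given a threshold $\tau$:

1. For each pair, compute $\hat D(a,b)=S^{-1}\sum_{m\in\mathcal M}\hat D_m(a,b)$.
2. Join $a$ and $b$ whenever $\hat D(a,b)>\tau$.
3. Return the connected components $\hat O$.

The empirical quantiles are step functions, so the running time is polynomial in $n$ and $d$.

### 3.3 Estimation in growing dimensions

**Theorem 1.** *Let $1\le m\le n$, $d\ge2$, $\delta\in[0,1]$, $\gamma>0$ and*
$$\Delta=\frac{\ln d}{k}+\min\left\{\sqrt{\frac{\ln d}{k}},\ \Big(\frac{\ln d}{n}\Big)^{\frac{\zeta}{2\zeta+1}}\right\}.$$

*(i) Run Algorithm (BECO) with $\mathcal M=\{m\}$, $\varepsilon=C_1\varepsilon_0$, $r=\lceil\varepsilon^{-1/(2\zeta+1)}\rceil$ and $\tau=C_2(\delta+\Delta)$, for suitable constants $C_1,C_2$. Every process in $\mathcal P(m,\delta)$ with $\mathrm{BECO}>C(\delta+\Delta)$ satisfies*
$$\mathbb P\{\hat O=\bar O\}\ge1-d^{-\gamma}.$$

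*(ii) For every estimator $\hat O$, there is a process in $\mathcal P(m,\delta)$ that satisfies Condition $\mathcal B$ and $\mathrm{MECO}>c\min(1,\delta+\Delta)$, and for which $\mathbb P\{\hat O\ne\bar O\}\ge1/5$.*

*Hence $\eta^*\asymp\min(1,\delta+\Delta)$, whether separation is measured by BECO or by MECO.*

The order (1) is therefore optimal for $m\lesssim(n/\ln d)^{1/(2\zeta+1)}$. It is not optimal for much longer blocks, unless the bias dominates or $k\lesssim\ln d$. For instance, with $d$ fixed, $m\asymp\sqrt n$ and negligible bias, (1) gives $n^{-1/4}$. The true order is $n^{-\zeta/(2\zeta+1)}$, which is smaller than $n^{-1/3}$.

### 3.4 Rates under a second order condition

**Theorem 2.** *Let $\rho,L>0$ and $\varepsilon_0\le1/3$. The minimax separation of $\mathcal Q(\rho,L)$ satisfies*
$$\eta^*\asymp\varepsilon_0^{\frac{\rho}{1+\rho}}\qquad\text{if }\rho\le\frac{\zeta}{\zeta+1},$$
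$$\eta^*\asymp\Big(\frac{\varepsilon_0}{\ln(1/\varepsilon_0)}\Big)^{\frac{\zeta}{2\zeta+1}}\qquad\text{if }\frac{\zeta}{\zeta+1}<\rho\le\zeta,$$
$$\Big(\frac{\varepsilon_0}{\ln(1/\varepsilon_0)}\Big)^{\frac{\rho}{2\rho+1}}\lesssim\eta^*\lesssim\varepsilon_0^{\frac{\rho}{2\rho+1}}\qquad\text{if }\rho>\zeta.$$
*Algorithm (BECO) attains the upper bounds with probability at least $1-d^{-\gamma}$. The lower bounds hold under Condition $\mathcal B$.*

Optimizing (1) over $m$ gives $\varepsilon_0^{\rho/(2\rho+1)}$. That exponent is thus minimax if and only if $\rho\ge\zeta$.

## 4 Least favourable processes

The lower bounds use independent bivariate processes on the coordinates $(2i-1,2i)$. These have the form $-(X_t,Y_t)$ with standard exponential margins. An *independent pair* has all its entries independent. If $d$ is odd, the last coordinate is i.i.d. and independent of the others.

**Truncated shocks.** For $0<w\le1/2$ and $x_0>0$, let $(X_t,Y_t)$ be i.i.d. with
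$$\mathbb P\{X>x,Y>y\}=\exp\{-x-y+w\min(x,y,x_0)\}.\tag{5}$$
This is the model of Marshall and Olkin (1967), with common shocks restricted to $[0,x_0]$. It accounts for the term $\ln(d)/k$.

**Episodes.** Let $(B_t)$ be i.i.d. Bernoulli variables with mean $1/r$. An episode $\{t,\dots,t+r-1\}$ starts at $t$ if $B_t=1$ and $B_{t-1}=\dots=B_{t-r+1}=0$. Episodes are disjoint, and one starts at a given time with probability $\pi\in[1/(er),1/r]$.

Given $(B_t)$, the entries outside episodes are independent standard exponentials, and different episodes are independent of them and of each other. Within an episode, the $2r$ entries have density $1+H(\xi,\xi')$ relative to the product law. Here $\xi=r\min X_t$ and $\xi'=r\min Y_t$, with minima over the episode. Under the product law $\xi,\xi'$ are independent standard exponentials, and we require
$$H\ge-\tfrac12,\qquad\mathbb E[H\mid\xi]=\mathbb E[H\mid\xi']=0,\qquad|H|\lesssim w(1+h).\tag{6}$$
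In (6), $h\ge0$ is supported in $[0,4]^2$, satisfies $h\le2/(\xi\vee\xi')$, and has Lebesgue integral at most 1 in each variable separately.

Episodes spread a dependence of size $w$ over $r$ lags. Mixing allows $w\asymp r^{-\zeta}$, while detection needs roughly $nw^2/r\gtrsim\ln d$. This produces the exponent $\zeta/(2\zeta+1)$.

**Overwriting.** Independently at each time, with a small probability $\upsilon$, replace the pair by a fresh draw in $(0,1)^2$ from the max-stable copula $\min(u,v)^{\chi'}(uv)^{1-\chi'}$. This sets the limiting extremal correlation to $\chi'$ while barely changing the law of the sample. It is used for Theorem 1 only.

## 5 Conclusions

Theorem 1 settles the optimality question of BDLT in the whole range of parameters. Two points remain open. In Theorem 2, a logarithmic gap is left when $\rho>\zeta$. Also, the tuning depends on the mixing and bias parameters, as does the theoretical threshold of ECO, and we have not studied adaptation to them.

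## Appendix A. Details on mixing sequences

**Lemma 1.** *Let $f_1,\dots,f_N\in[0,1]$ be adapted to $(\mathcal F_i)_{i\ge0}$. Let $p,v\in[0,1]$ be $\mathcal F_0$-measurable with $p^2\le v$. Suppose that for $0\le j<i$,*
$$|\mathbb E[f_i\mid\mathcal F_j]-p|\le\varphi_{i-j},\qquad|\mathbb E[f_i^2\mid\mathcal F_j]-v|\le\varphi_{i-j},$$
*where $\sum_\ell\varphi_\ell\le\Phi$. Then, for $|\theta|\le1/(4+4\Phi)$,*
$$\mathbb E\big[e^{\theta\sum_i(f_i-p)}\mid\mathcal F_0\big]\le2\exp\{\theta^2N(2v+16\Phi p)\}.$$
*Consequently, if $\Phi\lesssim1$ and $t\ge1$, then $|\sum_i(f_i-p)|\lesssim\sqrt{N(v+\Phi p)t}+t$, both in conditional $L^t$ norm and with conditional probability at least $1-4e^{-t}$.*

*Proof.* Expectations are conditional on $\mathcal F_0$. Put $g_i=e^{\theta(f_i-p)}$, $W_i=g_1\cdots g_i$ and $V=\sum_{i=0}^{N-1}\mathbb EW_i$. With $\mu_1=p$ and $\mu_2=v$, let
$$R_l=\sum_{i\le N}|\mathbb EW_{i-1}(f_i^l-\mu_l)|.$$
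We have $W_{i-1}=1+\sum_{j<i}W_{j-1}(g_j-1)$ and $|g_j-1|\le2|\theta|(f_j+p)$. Conditioning the $j$th term on $\mathcal F_j$ gives
$$|\mathbb EW_{i-1}(f_i^l-\mu_l)|\le\varphi_i+2|\theta|\sum_{j<i}\varphi_{i-j}\,\mathbb EW_{j-1}(f_j+p).$$
Summing over $i$ yields $R_l\le\Phi+2|\theta|\Phi(R_1+2pV)$. Since $2|\theta|\Phi\le1/2$, both $R_1$ and $R_2$ are at most $2\Phi+8|\theta|\Phi pV$.

Next, $g_i-1\le\theta(f_i-p)+\theta^2(f_i^2+p^2)$. Therefore
$$\mathbb EW_N\le1+|\theta|R_1+\theta^2(R_2+2vV)\le2+\theta^2(2v+16\Phi p)V.$$
This holds for every value of $N$, so the discrete Gronwall lemma proves the first claim. Chernoff's bound gives the rest. ∎

**Lemma 2.** *Consider $k$ terms of a stationary real sequence satisfying (2), with continuous distribution function $F$ and empirical distribution function $\hat F$. For $1\le t\le k$, we have $\|\hat F-F\|_\infty\lesssim\sqrt{t/k}$ with probability at least $1-Ce^{-t}$.*

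*Proof.* Reduce to uniform variables and put $l_0=\lceil\log_2\sqrt{k/t}\rceil$. Apply Lemma 1 and a union bound to the dyadic intervals of length $2^{-l}$, $l\le l_0$. Outside an event of probability $Ce^{-t}$, the empirical mass of each deviates from its length by
$$O\Big(\sqrt{2^{-l}(t+2l)/k}+(t+2l)/k\Big).$$
Sum over $l$ and add the discretization error $2^{-l_0}$. The total is $O(\sqrt{t/k})$. ∎

**Lemma 3.** *Assume (2). Let $E_t=\{\mathbf Z_t\in B\}$ for a Borel set $B$, let $p=\mathbb P(E_0)$, and let $P_j$ be the probability that none of $E_1,\dots,E_j$ occurs. There is $c_0>0$ such that, if $rp\le c_0$ and $m\ge3r$,*
$$\big|P_m-P_r(P_{3r}/P_r)^{(m-r)/(2r)}\big|\lesssim mp\,r^{-\zeta}.$$

*Proof.* Let $Q_j=P_j-P_{j+1}$. This is the probability that $E_0$ occurs and $E_1,\dots,E_j$ do not. Define
$$\Omega(l)=\min_{h\ge0}\sup_{j\ge l}|Q_j-hP_j|\le p.$$
If $lp\le1/16$, then $P_l\ge1/2$, so a minimizer satisfies $h\le4p$. Iterating $P_{j+1}=(1-h)P_j+O(\Omega(l))$ gives
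$$|P_j-(1-h)^iP_{j-i}|\le i\,\Omega(l)\qquad(j-i\ge l).\tag{7}$$
We show that $\Omega(l)\lesssim pl^{-\zeta}$ whenever $lp\le c_0$.

Put $\beta=4^{-\zeta-1}$, and fix a power of two $w_*$ with $\lambda w_*^{-\zeta}\le\beta/2$. Let $l>w_*$ be a power of two with $lp\le\beta/2$. Set $w_i=l2^{-i}$ for $i=1,\dots,I$, where $w_I=w_*$. Set $n_0=0$ and $n_i=w_1+\dots+w_i<l$.

Let $B_0=E_0$, and let $B_i$ be the event that $B_{i-1}$ occurs and some $E_t$ with $n_{i-1}<t\le n_i$ occurs. By mixing,
$$\mathbb P(B_i)\le\mathbb P(B_{i-2})\{w_ip+\varphi(w_{i-1})\}\le\beta\,\mathbb P(B_{i-2}).$$
Hence $\mathbb P(B_i)\lesssim p2^{-(\zeta+1)i}$.

For $j\ge l$, let $N_i$ be the event that no $E_t$ with $n_i<t\le j$ occurs. Then
$$\mathbb P(B_{i-1}\cap N_{i-1})=\mathbb P(B_{i-1}\cap N_i)-\mathbb P(B_i\cap N_i),$$
$$\mathbb P(B_{i-1}\cap N_i)=\mathbb P(B_{i-1})\{P_{j-n_i}+O(w_i^{-\zeta})\}.$$
Starting from $Q_j=\mathbb P(B_0\cap N_0)$ and iterating, we obtain
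$$Q_j=\sum_{i=1}^I(-1)^{i-1}\mathbb P(B_{i-1})P_{j-n_i}+O(pl^{-\zeta}).$$
For $j\ge2l$, (7) gives $P_{j-n_i}=(1-h)^{-n_i}P_j+O(l\Omega(l))$. So
$$Q_j=h'P_j+O\big(pl^{-\zeta}+lp\,\Omega(l)\big),$$
with $h'$ independent of $j$. A negative $h'$ may be replaced by 0. Thus
$$\Omega(2l)\le C_3\,pl^{-\zeta}+C_3\,lp\,\Omega(l).$$
Take $c_0\le\min(\beta/2,1/16)$ with $C_3c_0\le2^{-\zeta-1}$. Induction over powers of two, and the monotonicity of $\Omega$, prove the bound on $\Omega$.

Finally, apply (7) with $l=r$, at $j=3r$ and at $j=m$. Conclude with $|x^g-y^g|\le g|x-y|$, valid for $x,y\in[0,1]$ and $g\ge1$. ∎

## Appendix B. Proofs of main results

### B.1 Proof of Proposition 1

Steps 1 to 4 concern one $m\in\mathcal M$. Write
$$G(u)=C_m^{(a,b)}(u,u),\qquad K(u)=G(u)-u^2,\qquad s=1+\ln(1/u),$$
$$\kappa=\kappa_m=(D_m)_++r/m+\sigma^2+r^{-\zeta}\lesssim1.$$
Let $F^a,F^b$ be the distribution functions of the maxima of length $m$. Let $x(u),y(u)$ be their quantiles, set to $+\infty$ for $u\ge1$. The hypotheses give
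$$r^{-\zeta}\le(r\varepsilon)^{1/2}\le(u_0/A)^{3/2}.$$
So for $u\ge u_0/2$, the quantities $rs/m$ and $r^{-\zeta}s/u$ are as small as we wish once $A$ is large.

**Step 1: quantiles.** Apply Lemma 2, at level $t'=n\varepsilon=t+\ln S$, to the two sequences of block maxima in the first half. Apply it also to the larger of their two probability transforms, whose distribution function is the 2-Lipschitz function $G$. We obtain an event $\mathcal E$ of probability at least $1-Ce^{-t'}$, and a number $h=C\sigma$ with $C$ independent of $A$. On $\mathcal E$, for $u\in[u_0,1)$,
$$x(u-h)\le\hat x(u)\le x(u+h),\qquad y(u-h)\le\hat y(u)\le y(u+h),$$
and moreover $\|\hat G-G\|_\infty\lesssim\sigma$. For large $A$ we have $h\le u_0/4$. The first integral in (4) has error $O(\sigma u_0)=O(\sigma^2+\sigma\kappa)$.

**Step 2: population quantities.** For fixed thresholds $(x,y)$, let $p_j,q_j,J_j$ be the stationary counterparts of $\hat p_j,\hat q_j,\hat J_j$, and let $\ell(x,y)$ be that of $\hat\ell$. At $(x(u),y(u))$ we write $p_j(u),q_j(u),J_j(u),\ell(u)$. The first three are nonincreasing in $u$ and vanish for $u\ge1$.

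Let $u\in[u_0/2,1)$, and suppose that $u'=F^a(x)$ and $v'=F^b(y)$ lie in $[3u/4,5u/4]$. Lemma 1 with a small negative $\theta$ gives
$$u'\le2\exp\big(-cm\,\mathbb P\{Z_0^{(a)}>x\}\big).$$
So single exceedances have probability $O(s/m)$, and $p_j,q_j,J_j\lesssim rs/m$.

Apply Lemma 3 to exceedances of $a$, of $b$, and of at least one of them. The three extrapolated probabilities are $u'$, $v'$ and $C_m^{(a,b)}(u',v')$, each up to $O(r^{-\zeta}s)$. By definition, $e^{\ell(x,y)}$ is the third divided by the product of the first two. Therefore
$$u'v'e^{\ell(x,y)}=C_m^{(a,b)}(u',v')+O(r^{-\zeta}s).\tag{8}$$

Put $\alpha(u)=(m/r)J_{3r}(u)\lesssim s$. Considering the first and last thirds of a $3r$-window gives
$$J_{3r}\ge2J_r-J_r\{J_r+\varphi(r)\}\ge\tfrac32J_r.$$
Also $\Lambda(p_j,q_j,J_j)=J_j+O((rs/m)^2)$ and $g\ge m/(4r)$. Hence
$$0\le\alpha(u)\le12\,\ell(u)+C(r/m)s^2.\tag{9}$$
By (8) and (9), $K_-\lesssim(r/m)s^2+r^{-\zeta}s$ on $[u_0/2,1)$. On $[0,u_0/2]$ we have $K_-\le u^2$. Since $\int K=D_m$, it follows that $\int_0^1K_+\lesssim\kappa$. Using (8) and (9) again, $\int_{u_0/2}^1u^2\alpha\lesssim\kappa$.

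Split the next integral at $\kappa^{1/3}$, using $\alpha\lesssim u^{-1/8}$ below that point. This gives
$$\int_{u_0/2}^1u^\beta\alpha(u)\,du\lesssim\kappa^{(\beta+7/8)/3},\qquad-3/4\le\beta\le1.\tag{10}$$

We also need a pointwise bound on $K$. If $K(u)>0$, put $v_1=\sqrt{G(u)}\le\sqrt u$. As $G$ is nondecreasing,
$$\int K_+\ge\int_u^{v_1}(v_1^2-v^2)\,dv\ge\frac{K(u)^2}{8v_1}.$$
Thus $K_+(u)\lesssim\sqrt\kappa\,u^{1/4}$. Together with (8), this shows that for the thresholds considered above,
$$u^2e^{\ell(x,y)}\le2,\qquad u^2e^{\ell(x,y)}\lesssim\omega(u):=u^2+\sqrt\kappa\,u^{1/4}.\tag{11}$$

**Step 3: effect of the estimated thresholds.** Work on $\mathcal E$. Put $\ell'(u)=\ell(\hat x(u),\hat y(u))$ and $W(u)=u^2e^{\ell'(u)}$. For a function $f$, write $\nabla f(u)=f(u-h)-f(u+h)$.

On $[0,1/4]^3$, the function $\Lambda$ has bounded first and second derivatives. Moreover $\partial_J\Lambda>0$, $|\partial_p\Lambda|\lesssim q+J$ and $|\partial_q\Lambda|\lesssim p+J$. By monotonicity and (11),
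$$|W(u)-u^2e^{\ell(u)}|\lesssim\omega(u)\sum_{j\in\{r,3r\}}\Big\{\frac mr\nabla J_j(u)+s\nabla p_j(u)+s\nabla q_j(u)\Big\}.$$
Let $f\ge0$ be nonincreasing and zero on $[1,\infty)$, and let $\beta\in\{1/8,1/4,2\}$. A change of variables gives
$$\int_{u_0}^1u^\beta\nabla f\lesssim h\int_{u_0/2}^1u^{\beta-1}f.$$
The boundary term at $u_0$ is absorbed because $f(u_0-h)\le(4/u_0)\int_{u_0/2}^{3u_0/4}f$.

By (10), the terms in $J_j$ contribute
$$O\Big(\sigma\int(u+\sqrt\kappa\,u^{-3/4})\alpha\Big)=O(\sigma\kappa^{13/24}).$$
Since $\omega s\lesssim u^{1/8}$, the other terms contribute $O(\sigma r/m)$. With (8), we conclude that
$$\int_{u_0}^1|W-G|\lesssim r^{-\zeta}+\sigma\kappa^{13/24}.$$

**Step 4: linearization.** Condition on the first half of the sample and stay on $\mathcal E$. Primes denote stationary probabilities at the thresholds $(\hat x(u),\hat y(u))$. Successive windows are separated by at least $r$ observations. So Lemma 1 applies to functions of these windows with $\Phi\lesssim r^{-\zeta}$. It gives, in conditional norms,
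$$\|\hat p_j-p_j'\|_{2t'}+\|\hat q_j-q_j'\|_{2t'}+\|\hat J_j-J_j'\|_{2t'}\lesssim(r/m)\,\sigma\sqrt s.$$
With $g_r=1-g$ and $g_{3r}=g$, define
$$T(u)=\sum_{j\in\{r,3r\}}g_j\,\partial_J\Lambda(p_j',q_j',J_j')\,(\hat J_j-J_j').$$
The true probabilities are below $1/8$, so truncation at $1/4$ affects only the quadratic Taylor remainder. Taylor's formula and Lemma 1 yield
$$\|\hat\ell-\ell'\|_{2t'}\lesssim\sigma\sqrt s,\qquad\|\hat\ell-\ell'-T\|_{t'}\lesssim(r/m)\sigma s^{3/2},\qquad\|T\|_{t'}\lesssim\sigma\sqrt{\alpha(u-h)}+\sigma^2.$$
Since $W\le2$, we have $|\min(6,We^z)-W-Wz|\lesssim z^2$ for all real $z$.

By (11), we can write $W=W_1+W_2$ with $0\le W_1\lesssim u^2$ and $0\le W_2\lesssim\sqrt\kappa\,u^{1/4}$. Minkowski's inequality, Cauchy–Schwarz and (10) with $\beta=1/2$ give
$$\Big\|\int_{u_0}^1W_2T\Big\|_{t'}\lesssim\sigma\kappa^{13/24}+\sigma^2.$$
Integrate the other remainders in the same way and apply Markov's inequality. Outside an event of probability $Ce^{-t}/S$,
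$$\hat D_m-D_m=\int_{u_0}^1W_1T\,du+O\big(r^{-\zeta}+\sigma^2+\sigma\kappa^{13/24}\big).\tag{12}$$

**Step 5: averaging.** We have
$$\sigma\kappa^{13/24}\lesssim\sqrt{r\varepsilon}\,(r/m)^{1/24}+\sqrt{M\varepsilon D^*}+M\varepsilon+r^{-\zeta}.$$
The first term is geometric in $m$. Its average over $\mathcal M$ is $O(\sqrt{r\varepsilon}/S)$, and $\sqrt{r\varepsilon}/S\le\sqrt{rt/(nS)}$. So the averaged remainders in (12) obey the claimed bound.

The integral in (12) is the difference of two centred empirical means over the $N$ periods. The function averaged for window length $j$ is
$$f_{m,j}=|g_j|\int_{u_0}^1W_1\,\partial_J\Lambda\ \mathbf 1\{\text{both thresholds are exceeded in the }j\text{-window}\}\,du.$$
It satisfies $0\le f_{m,j}\lesssim m/r$. Its stationary mean is $O(\int u^2\alpha(u-h)\,du)=O(\kappa_m)$.

Let $\bar f=S^{-1}\sum_mf_{m,j}$. Then $\bar f\lesssim M/r$ and $\mathbb E\bar f\lesssim1$. In each product of two terms, bound the one with the smaller block length by its supremum. This gives
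$$\mathbb E\bar f^2\lesssim\frac1{S^2}\sum_{m'}\sum_{m\le m'}\frac mr\,\kappa_{m'}\lesssim\frac1S+\frac Mr\,(D^*+M\varepsilon+r^{-\zeta}).$$
Apply Lemma 1 to $\bar f$ rescaled to $[0,1]$, with $\Phi\lesssim r^{-\zeta}$ and $N\asymp n/r$. With conditional probability at least $1-4e^{-t}$, the deviation of its empirical mean is at most a multiple of
$$\sqrt{\frac{rt}n\Big(\mathbb E\bar f^2+r^{-\zeta}\frac Mr\Big)}+\frac{Mt}n.$$
This also obeys the claimed bound. ∎

### B.2 Proofs of the upper bounds

Suppose that $d_m\le\delta$ for all $m\in\mathcal M$, and that for some $\Delta'$ every pair satisfies
$$\Big|\hat D-S^{-1}\sum_mD_m\Big|\lesssim\Delta'+\sqrt{\Delta'D^*}.\tag{13}$$
If $\chi(a,b)=0$, then (3) gives $\hat D(a,b)\le\tau:=C_2(\delta+\Delta')$. If $\chi=\chi(a,b)\ge2\delta$, then $\chi/24\le D_m\le\chi/4$, and so $\hat D(a,b)\ge\chi/48-C\Delta'$. This exceeds $\tau$ when $\chi>C(\delta+\Delta')$.

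So if $\mathrm{BECO}>C(\delta+\Delta')$, no edge joins two clusters, and every cut of a cluster is crossed by an edge. Hence $\hat O=\bar O$.

Take $t=C_1\ln d$, with $C_1$ large enough that a union bound over pairs leaves failure probability at most $d^{-\gamma}$. It remains to verify (13).

*Theorem 1(i).* We take $\Delta'=\Delta$ and distinguish three cases.

- If $\sigma\ge1/A$, then $\Delta\gtrsim1$ and (13) is trivial.
- If $\sigma<1/A$ and $m\le Ar$, the argument of Step 1 bounds the error by $C\sigma$. Here $\sigma\lesssim\min(\sqrt{m\varepsilon},\sqrt{r\varepsilon})\lesssim\Delta$.
- Otherwise apply Proposition 1 with $S=1$. Here $r^{-\zeta}\le\sqrt{r\varepsilon}\lesssim\min(\sqrt{m\varepsilon},\varepsilon^{\zeta/(2\zeta+1)})$.

*Theorem 2.* We may assume that $\varepsilon_0$ is small. In the first regime, use Theorem 1(i) with $m=\lceil\varepsilon_0^{-1/(1+\rho)}\rceil$. In the third, use it with $m=\lceil\varepsilon_0^{-1/(2\rho+1)}\rceil$.

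In the second regime, fix exponents with $\max(1,\zeta/\rho)<\beta_1<\beta_2<\zeta+1$. Take
$$r=\big\lceil\{\ln(1/\varepsilon_0)/\varepsilon_0\}^{1/(2\zeta+1)}\big\rceil,$$
and let $\mathcal M$ consist of the powers of two in $[r^{\beta_1},r^{\beta_2}]$. Then
$$S\asymp\ln(1/\varepsilon_0),\qquad M\varepsilon\lesssim r^{\beta_2-2\zeta-1}\ln^2r\lesssim r^{-\zeta},\qquad\sqrt{rt/(nS)}\lesssim r^{-\zeta}.$$
Also $d_m\le Lr^{-\zeta}$ on $\mathcal M$. Proposition 1 gives (13) with $\Delta'=r^{-\zeta}$. ∎

### B.3 Properties of the processes of Section 4

We use the following form of Fano's method.

**Lemma 4.** *Let $P_0,\dots,P_J$, with $J=\lfloor d/2\rfloor$, be labelled by distinct partitions. If $\mathrm{KL}(P_i\|P_0)\le(\ln d)/4$ for all $i$, then any estimator errs with probability at least $1/4$ under one of them.*

*Proof.* Suppose the error under $P_0$ is below $1/4$. Then for some $i\ge1$, the event $E$ of returning the $i$th label has $P_0(E)<1/(4J)$. Data processing gives $P_i(E)\ln(4J)\le\mathrm{KL}(P_i\|P_0)+\ln2$. Since $4J\ge\max(4,d)$, we get $P_i(E)\le3/4$. ∎

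**Truncated shocks.** Under (5), we have $\chi=w$ and
$$D_m=\int_0^\infty e^{-3z}\big(e^{w\min(z,mx_0)}-1\big)\,dz,\qquad|\chi_m-\chi|\lesssim we^{-mx_0}.\tag{14}$$
Relative to the product law, the absolutely continuous part of (5) has density at least $1-w$ on $\{x\wedge y<x_0\}$, and at least 1 elsewhere. So the divergence of $n$ independent pairs relative to (5) is at most $4nwx_0$.

**Lemma 5.** *An episode process satisfying (6) has the following properties.*

*(i) Each component is i.i.d.*

*(ii) $\varphi(\ell)\lesssim w$ for all $\ell$, and $\varphi(\ell)=0$ for $\ell\ge2r$.*

*(iii) The divergence of its sample relative to an independent pair is at most $(n/r+1)\,\mathbb E[(1+H)\ln(1+H)]$.*

*(iv) We have*
$$\mathbb P\Big\{\min_{1\le t\le m}X_t>x,\ \min_{1\le t\le m}Y_t>x'\Big\}=e^{-m(x+x')}\,\mathbb E\prod f.$$
*The product runs over the episodes meeting $[1,m]$. For an episode with a fraction $\beta$ of its times in $[1,m]$,*
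$$f=1+\mathbb E[H\,\psi_{\beta,rx}(\xi)\,\psi_{\beta,rx'}(\xi')],\qquad\psi_{\beta,y}(\xi)=e^{\beta y}\mathbf 1_{\xi>y}+(1-\beta)e^{\beta\xi}\mathbf 1_{\xi\le y}.$$
*In particular, taking $x=x'=z/m$,*
$$D_m=\int_0^\infty e^{-3z}\Big(\mathbb E\prod f-1\Big)\,dz.\tag{15}$$

*Proof.* The centring of $H$ gives (i). Conditioning on $(B_t)$ and data processing give (iii).

For (iv), work under the product law. Given $\xi$, the location of the minimum is uniform, and the other entries exceed the minimum by independent exponentials. So the conditional probability that $\beta r$ specified entries exceed $y/r$ is $e^{-\beta y}\psi_{\beta,y}(\xi)$.

For (ii), condition on the observations and Bernoulli variables up to time 0. Observations from time $2r$ on are independent of these. Now replace by independent entries the episodes that start before time $r$. The resulting law of the future does not depend on the past. At most two of the replaced episodes meet the future, and one lying entirely in the future costs $\mathbb E|H|\lesssim w$ in total variation.

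For an episode straddling time 0, let $\xi_0,\xi_0'$ be the rescaled minima of its past part and $\xi_1,\xi_1'$ those of its future part. Under the product law, $\xi_1,\xi_1'$ are independent with densities at most 1. The conditional density of the future part is proportional to $1+H(\xi_0\wedge\xi_1,\xi_0'\wedge\xi_1')\ge1/2$.

This quantity differs from $1+H(\xi_0,\xi_0')$ only if $\xi_1<\xi_0$ or $\xi_1'<\xi_0'$. That event has probability at most $2(\xi_0\vee\xi_0')$. The mean absolute difference is therefore at most a multiple of
$$w\big\{1+(\xi_0\vee\xi_0')h(\xi_0,\xi_0')+\mathbb Eh(\xi_1,\xi_0')+\mathbb Eh(\xi_0,\xi_1')+\mathbb Eh(\xi_1,\xi_1')\big\}\lesssim w.$$
So every conditional law of the future is within $O(w)$ of one fixed law, which proves (ii). ∎

**Lemma 6.** *Overwriting does not increase $\varphi$, and it changes the law of the sample by at most $n\upsilon$ in total variation. It produces an AI-block model with $\chi=\chi'$. As $\upsilon\to0$, the new $\chi_m$ tends to the original value $\chi_m^0$, uniformly in $\chi'$. If $\chi_m^0>0$ and $\upsilon$ is small, some $\chi'\ge\chi_m^0/2$ gives $\chi_m=\chi$.*

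*Proof.* Overwriting applies an independent Markov kernel at each time, which contracts total variation. The new values lie above all the original ones, so they alone determine the limit of the maxima. A block is modified with probability at most $m\upsilon$, which gives the convergence of $\chi_m$. Finally, $\chi_m-\chi'$ is continuous in $\chi'$. It is positive at $\chi'=\chi_m^0/2$ and nonpositive at $\chi'=1$, so it vanishes in between. ∎

### B.4 Proof of Theorem 1(ii)

We give three families of $J+1$ processes, one for each term of $\delta+\Delta$. In each, we apply Lemma 4 to the laws before overwriting, labelled by the partitions after overwriting. We take $nd\upsilon\le1/20$, so the error probability stays at least $1/5$. All clusters have at most two elements. Hence Condition $\mathcal B$ holds and $\mathrm{MECO}=\mathrm{BECO}$.

*The term $\delta$.* Let $\delta>0$ and start from independent pairs. In the $i$th process, $i\ge1$, overwrite pair $i$ with $\chi'=\delta/2$. For small $\upsilon$ we have $|\chi_m|\le\delta/2$, so $d_m\le\delta$. The divergences before overwriting vanish.

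*The term $\ln(d)/k$.* Let $x_0=1/m$ and $w=c\min(1,m\varepsilon_0)$. Under $P_0$, all pairs follow (5). Under $P_i$, pair $i$ is independent instead. Then $\mathrm{KL}(P_i\|P_0)\le4c\ln d$, and (14) gives $\chi_m\gtrsim w$ for the dependent pairs. Overwrite these as in Lemma 6 to obtain $d_m=0$ and $\mathrm{MECO}\gtrsim w$.

*The last term.* By the previous case we may assume $m\varepsilon_0<1$. Put
$$r=\big\lceil\min(m/2,\varepsilon_0^{-1/(2\zeta+1)})\big\rceil,\qquad w=c\sqrt{r\varepsilon_0},\qquad q=r/m,\qquad\bar q=1-e^{-q}.$$
Then $w$ has the order of the last term of $\Delta$, and $w\lesssim cr^{-\zeta}$. Under $P_0$, all pairs are independent. Under $P_i$, pair $i$ is the episode process with
$$H=\frac wq(\mathbf 1_{\xi\le q}-\bar q)(\mathbf 1_{\xi'\le q}-\bar q).$$
Condition (6) holds with $h=q^{-1}\mathbf 1_{\xi\vee\xi'\le q}$. So (2) holds for small $c$, by Lemma 5(ii). Since $\mathbb EH^2\le w^2$, Lemma 5(iii) gives $\mathrm{KL}(P_i\|P_0)\le2c^2\ln d$.

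In (15), each $f-1$ is $w/q$ times a square, so $f\ge1$. For a complete episode and $z\ge1$, we have $f-1=w\bar q^2/q\ge wq/4$. The expected number of complete episodes is $\pi(m-r+1)\ge m/(2er)$. So $\mathbb E\prod f\ge1+w/(8e)$ for $z\ge1$, and $\chi_m\gtrsim w$. Overwriting pair $i$ gives $d_m=0$ and $\mathrm{MECO}\gtrsim w$. ∎

### B.5 Proof of the lower bounds in Theorem 2

For the first regime, use the second family of Section B.4 without overwriting. Take $x_0=\varepsilon_0^{1/(1+\rho)}$ and $w=cx_0^\rho$. The divergences are at most $4c\ln d$. By (14), $d_m\lesssim w(mx_0)^{-\rho}=cm^{-\rho}$ for all $m$, so the processes belong to $\mathcal Q(\rho,L)$ for small $c$.

For the other two regimes, put
$$\bar\rho=\max(\rho,\zeta),\qquad r=\big\lceil\{\ln(1/\varepsilon_0)/\varepsilon_0\}^{1/(2\bar\rho+1)}\big\rceil,\qquad w=cr^{-\bar\rho},\qquad K=\lceil\rho\rceil.$$
Under $P_0$, all pairs are independent. Under $P_i$, pair $i$ is the episode process constructed below.

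**The kernel.** Let $\mathbf a=(a_0,\dots,a_{K-1})$, with $a_0=1$, range over a bounded set. Define $P(\xi)=\sum_ia_i\xi^i$ on $[0,1]$. Let $P$ be constant on $(1,2]$, with $\int_0^2P=0$. Put
$$h=\xi^{-1}\mathbf 1\{\xi\le\xi'\le2\xi,\ \xi\le2\},\qquad Q=P(\xi)h,$$
$$H=w\Big\{Qe^{\xi+\xi'}-e^\xi\int Q\,d\xi'-e^{\xi'}\int Q\,d\xi\Big\}.$$
We have $\iint Q=0$. Also $Q$ is bounded below, because $P(0)=1$. So (6) holds for small $c$, and then so does (2).

From $(1+H)\ln(1+H)-H\lesssim\min(H^2,|H|^{3/2})$ we get
$$\mathbb E[(1+H)\ln(1+H)]\lesssim w^2+\int_0^2\min\{(w/\xi)^2,(w/\xi)^{3/2}\}\,\xi\,d\xi\lesssim w^2\ln(1/w).$$
By Lemma 5(iii), the divergences are $O(c^2\ln(1/c)\ln d)$. So Lemma 4 applies for small $c$.

**The limit.** In Lemma 5(iv), write $y=rx$ and $y'=rx'$. As $\iint Q=0$,
$$f-1=w\int_1^2\!\int_0^2P(\xi)\{\psi_{\beta,y}(\xi)-1\}\{\psi_{\beta,y'}(\tau\xi)-1\}\,d\xi\,d\tau.\tag{16}$$
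As $y,y'\to0$, every $f$ tends to 1. For a complete episode,
$$f=1+wR(y,y')+O((y+y')^2),\qquad R(y,y')=\int_1^2\min(y,y'/\tau)\,d\tau.$$
By the law of large numbers for the episodes and bounded convergence,
$$C_m(e^{-z},e^{-z'})\to\exp\{-z-z'+w\pi rR(z,z')\}.$$
This limit is max-stable, and $\chi=w\pi r\ln2\asymp w$. It remains to choose $\mathbf a$ so that $d_m\le Lm^{-\rho}$.

**Expansion of the bias.** Take $y=y'$ in (16) and write $f=1+wF(\beta,y)$. For $y\le1$, use $\int P=0$ and substitute $\xi=yv$. This gives $F=\sum_ia_iF_i$, where
$$F_i(\beta,y)=y^{i+1}\int_1^2\!\int_0^1v^i\big[\{\psi_{\beta,y}(yv)-1\}\{\psi_{\beta,y}(\tau yv)-1\}-(e^{\beta y}-1)^2\big]\,dv\,d\tau.$$
The double integral is smooth in $y\in[0,1]$, with derivatives bounded uniformly in $\beta$. At $\beta=1$ and $y=0$ it equals
$$c_i=\int_1^2\frac{\tau^{-i-1}}{i+1}\,d\tau>0.$$
For all $y$ we have $|F|\lesssim\min(1,y)$.

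Put $\mu=m/r$, so that $y=z/\mu$ in (15). At most $\mu+2$ episodes meet $[1,m]$. Hence $|D_m|\lesssim w$ for bounded $\mu$. For $\mu\ge1$, the range $z>\mu$ contributes $O(we^{-\mu})$ to (15).

Now let $z\le\mu$, let $\mu\ge10K$, and put $V=\sum\ln f$, so that $|V|\lesssim wz$. The indicators of episode starts form a stationary $r$-dependent sequence, with at most one start in any $r$ consecutive times. Their joint cumulants of order $i$ therefore vanish for sets of times of diameter larger than $ir$. The absolute values of these cumulants have bounded sum when the first time ranges over an interval of length $r$.

Counting translates shows that, for $i\le2K$, the $i$th cumulant of $V$ equals
$$\mu A_i(y)+A_i'(y).$$
Here $A_i$ and $A_i'$ are linear combinations of products of $i$ functions $\ln f(\beta,\cdot)$. Their coefficients do not depend on $m$, and their total weight is bounded uniformly in $r$.

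In particular, the central moment of $V$ of order $2K$ is $O((wy)^{2K}\mu^K)=O((wz)^{2K}\mu^{-K})$. So
$$\mathbb Ee^V=e^{\mathbb EV}\sum_{i<2K}\frac{\mathbb E(V-\mathbb EV)^i}{i!}+O\big((wz)^{2K}e^{Cwz}\mu^{-K}\big).$$
Since $A_i(0)=0$, the main term is a smooth function of $1/\mu\in[0,1/z]$ for fixed $z$. It differs from
$$1+\mathbb E\sum(f-1)=1+w\pi r\mu F(1,y)+w\pi\Big\{2\sum_{j=1}^{r-1}F(j/r,y)-(r-1)F(1,y)\Big\}\tag{17}$$
by $O(w^2(1+z)^Ce^{Cwz})$. The same bound holds for the first $K$ derivatives of this difference in $1/\mu$.

Expand in $1/\mu$ by Taylor's formula and integrate against $e^{-3z}$. We obtain
$$D_m=\sum_{l<K}e_l(\mathbf a)\,\mu^{-l}+O(w\mu^{-K}),\qquad e_l(\mathbf a)=w\sum_{i\le l}M_{li}a_i+O(w^2).$$
The $e_l$ are continuous in $\mathbf a$, and $e_0=D_\infty$. The bounded coefficients $M_{li}$ come from (17). The array is triangular because $F_i=O(y^{i+1})$, and its diagonal is
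$$M_{ll}=\pi rc_l\int_0^\infty z^{l+1}e^{-3z}\,dz\gtrsim1.$$
All these bounds are uniform in $r$.

**Choice of the coefficients.** The linear system $\sum_{i\le l}M_{li}a_i=0$, $1\le l<K$, has a solution $\mathbf a^0$ with $a_0=1$ that is bounded uniformly in $r$. On the unit ball around $\mathbf a^0$ in the coordinates $a_1,\dots,a_{K-1}$, the equations $e_1=\dots=e_{K-1}=0$ take the form $\mathbf a=\mathbf a^0+O(w)$, with a continuous right-hand side. For small $c$, Brouwer's fixed point theorem gives a solution. When $K=1$ there is nothing to solve.

For this choice of $\mathbf a$ and every $m\ge1$,
$$d_m\lesssim w\min\{1,(r/m)^K\}\le w(r/m)^\rho\le cm^{-\rho}.$$
So for small $c$ all the $P_i$ belong to $\mathcal Q(\rho,L)$. Lemma 4 then gives
$$\eta^*\gtrsim w\asymp\Big(\frac{\varepsilon_0}{\ln(1/\varepsilon_0)}\Big)^{\frac{\bar\rho}{2\bar\rho+1}},$$
which is the stated lower bound in the second and third regimes. ∎
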